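\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\title[Truncated branching random walks]
{The limit of the critical parameters\\ of truncated branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a branching random walk with symmetric, inhomogeneous breeding rates and its truncation to $m$ particles per site. We determine the limits, as $m\to\infty$, of the weak and strong critical parameters. They are the thresholds at which the untruncated process has an infinite, respectively recurrent, line of descent with linearly many self-intersections. In place of homogeneity we assume a spectral condition, which holds for all weights on subgraphs of lattices, trees and other graphs with property A, and on all quasi-transitive weighted graphs. Without this condition we prove that the weak parameters converge to that of the branching random walk whenever it has a pure weak phase. These results answer two questions of Bertacchi and Zucca for symmetric rates.
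\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The branching random walk (BRW) describes a population whose members do not compete. If each site can hold only $m$ individuals, one obtains a more realistic model, the BRW$_m$, which for $m=1$ is the contact process. The BRW is commonly used to predict whether a population with large $m$ survives. In an inhomogeneous habitat the prediction may be wrong: one fertile spot keeps the BRW alive forever, but sustains the BRW$_m$ only for a finite time. Our aim is to find the correct prediction.

Let $(X,\mu)$ be a weighted graph with a root $o$. In the BRW with parameter $\lambda$, each particle dies at rate $1$, and a particle at $x$ places a child at $y$ at rate $\lambda\mu(x,y)$. In the BRW$_m$, births onto sites holding $m$ particles are suppressed. Both start from one particle at $o$. Survival is \emph{global} if, with positive probability, there are particles at all times, and \emph{local} if, with positive probability, $o$ is occupied at arbitrarily large times. The corresponding thresholds in $\lambda$ are the weak and strong critical parameters. They are denoted by $\lambda_w\le\lambda_s$ for the BRW and by $\lambda_w^m\le\lambda_s^m$ for the BRW$_m$.

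Bertacchi and Zucca \cite{BZ} proved that $\lambda_s^m\to\lambda_s$ on quasi-transitive graphs, and that $\lambda_w^m\to\lambda_w$ on $\Z^d$ and on homogeneous trees. They asked whether homogeneity can be dropped in the first statement, and whether $\lambda_w^m\to\lambda_w$ always holds when $\lambda_w<\lambda_s$. Their results were extended to discrete time in \cite{Z} and to percolation clusters of $\Z^d$ in \cite{BZperc}. M\"uller \cite{Mu} answered the second question, in discrete time, for symmetric walks on Cayley graphs. These works all use some invariance of the environment or of its law.

We assume that $\mu$ is symmetric, but require no invariance. An infinite line of descent of the BRW traces a walk $(\gamma_0,\gamma_1,\ldots)$ on $X$. Call the line \emph{dispersive} if
\[
\#\{(a,b):\ a,b<n,\ \gamma_a=\gamma_b\}=O(n),
\]
and \emph{recurrent} if it visits $o$ infinitely often. Define
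\[
\begin{split}
\lambda_w^*&:=\inf\{\lambda:\ \Prob(\text{the BRW has a dispersive line})>0\},\\
\lambda_s^*&:=\inf\{\lambda:\ \Prob(\text{the BRW has a recurrent dispersive line})>0\}.
\end{split}
\]
Our main result (Theorem~\ref{th:main}) is that, under the spectral condition \eqref{eq:loc} below,
\[
\lim_{m\to\infty}\lambda_w^m=\lambda_w^*,\qquad \lim_{m\to\infty}\lambda_s^m=\lambda_s^*.
\]
The same limits hold for the contact process on a network of large patches. On graphs of subexponential growth, for instance in an arbitrary medium on $\Z^d$, the two limits coincide and are given by a deterministic formula (Corollary~\ref{cor:animals}). Roughly speaking, at every scale some connected set containing $o$ must have a positive density of locally supercritical sites. The second question has a positive answer for symmetric weights even without \eqref{eq:loc} (Theorem~\ref{th:weak}), and a negative one for general weights (Remark~\ref{rem:drift}).

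A comparison with homogeneous oriented percolation, as in \cite{BZ}, is not available here. The population may have to cross ever longer hostile stretches, each after an exponentially long wait. Our estimates of these waits are guided by the strong-disorder renormalization heuristics of \cite{HIV}; for earlier survival criteria in one dimension see \cite{Lig}. We also borrow the product inequality for extinction times of Schapira and Valesin \cite{SV} and the second moment methods of \cite{CD} and \cite{Ly}. Our grouping of fertile sites is related to the cumulative merging of M\'enard and Singh \cite{MS}, and its accounting follows the moat-growing argument of Goemans and Williamson \cite{GW}.

The paper is organized as follows. Section~\ref{sec:def} contains the assumptions and introduces the \emph{doors}, which are sites where a long-lived colony can be founded. These colonies are built in Section~\ref{sec:perc}. In Section~\ref{sec:surv} we move from one door to the next and prove survival. In Section~\ref{sec:away} we show that fertile sites have little effect until a door is reached. Section~\ref{sec:limits} completes the proof of the main theorem, and Section~\ref{sec:open} lists some open questions.

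\section{Terminology and assumptions}\label{sec:def}

Except in Remark~\ref{rem:drift}, we make the following assumptions. The graph $X$ is infinite and connected, with degrees at most $\Delta$; loops are allowed. The weight $\mu$ is symmetric, vanishes off the edges, and is bounded above and away from zero on the edges.

The ball of center $x$ and radius $r$ is $B(x,r)$. We write $\|\cdot\|$ for the operator norm on $\ell^2(X)$, $\mu^{(n)}$ for the $n$-th power of $\mu$, and $\mu_F$ for $\mu$ with the entries outside $F\times F$ set to zero. It is known (see \cite{BZ,PS,W}) that $1/\lambda_s=\lim_n\mu^{(2n)}(x,x)^{1/2n}=\|\mu\|$ for all $x$. Positive constants $c,C$ may change from line to line.

For a walk $\gamma=(\gamma_0,\dots,\gamma_j)$ and a kernel $\rho$, put $|\gamma|=j$ and $\rho(\gamma)=\prod_{i<j}\rho(\gamma_i,\gamma_{i+1})$. The expected number of particles whose ancestry traces $\gamma$ is $\lambda^{|\gamma|}\mu(\gamma)$. A walk is \emph{$K$-dispersive} if $\#\{(a,b):a,b<i,\ \gamma_a=\gamma_b\}\le Ki$ for all $i\le|\gamma|$. It is \emph{$K$-bounded} if it visits each site at most $K$ times; it is then $K$-dispersive. For a law $Q$ on walks from $o$, let $Q[\gamma]$ be the probability that the walk begins with $\gamma$.

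Suppose that, with positive probability, the BRW has a line in a given Borel set of infinite walks. Select one such line measurably, by the Jankov--von Neumann theorem. Its conditional law $Q$ is carried by that set and, for some $A$ and all $\gamma$,
\begin{equation}\label{eq:frostman}
Q[\gamma]\le A\lambda^{|\gamma|}\mu(\gamma).
\end{equation}

We use two standard couplings. A \emph{pruned BRW} is a BRW from which particles are removed, possibly at birth, by a rule that uses only the past and independent randomness. If it never has more than $m$ particles at a site, it can be coupled below the BRW$_m$. In particular $\lambda^m_w$ and $\lambda^m_s$ decrease with $m$. Next, let CP$_N(\lambda)$ be the contact process on $X\times\{1,\dots,N\}$ with recovery rate $1$ and infection rate $\lambda\mu(x,y)/N$ from $(x,a)$ to $(y,b)$. Its numbers of particles over the sites of $X$ form a pruned BRW with at most $N$ particles per site. For $N>m$ they dominate the BRW$_m$ with parameter $\lambda(1-m/N)$. Hence the critical parameters of the two families have the same limits.

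For an integer $R\ge1$, the set of \emph{hot} sites is
\[
H(\lambda,R):=\{x:\ \lambda^{2R}\mu^{(2R)}(x,x)\ge2\}.
\]
Our spectral condition says that local growth can be detected at a bounded scale:
\begin{equation}\label{eq:loc}\tag{Loc}
\inf_R\ \lambda\,\|\mu_{X\setminus H(\lambda,R)}\|\le1\qquad\text{for all }\lambda>0.
\end{equation}
A graph of bounded degree has \emph{property A} if for every $\alpha<1$ there are $r$ and nonnegative unit vectors $\xi_x\in\ell^2$, supported in $B(x,r)$, with $\langle\xi_x,\xi_y\rangle\ge\alpha$ for all neighbours $x,y$. Examples are $\Z^d$, trees, and Cayley graphs of amenable, hyperbolic or linear groups \cite{NY,GHW}. The second case of the next lemma is an instance of operator norm localization (see \cite{Sako}).

\begin{lem}\label{lem:loc}
Condition \eqref{eq:loc} holds if $(X,\mu)$ is quasi-transitive. It holds for every $\mu$ if $X$ is a subgraph of a graph of bounded degree with property A.
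\end{lem}

\begin{proof}
In the first case either $\lambda\|\mu\|\le1$, or $H(\lambda,R)=X$ for large $R$. In the second, let $f\ge0$ vanish on $H=H(\lambda,R)$ and put $f_z(x)=\xi_x(z)f(x)$. Then $\sum_z\|f_z\|^2=\|f\|^2$ and $\sum_z\langle f_z,\mu f_z\rangle\ge\alpha\langle f,\mu f\rangle$. The support $F$ of $f_z$ avoids $H$ and has at most $v=v(\alpha)$ sites. Thus $(\lambda\|\mu_F\|)^{2R}\le\operatorname{tr}(\lambda\mu_F)^{2R}\le2v$, and so $\lambda\|\mu_{X\setminus H}\|\le(2v)^{1/2R}/\alpha$. Let $R\to\infty$ and then $\alpha\to1$.
\end{proof}

Fix $H=H(\lambda,R)$ and $\eps>0$. A walk $(v_0,\dots,v_\ell)$ is \emph{rich} if it is $2\Delta$-bounded, $v_\ell=o$, and
\[
\#\{i<j:\ v_i\in H\}\ge\eps j\qquad\text{for all }j\le\ell.
\]
For $n\ge1$, the set $D_n\subseteq H$ of \emph{doors} consists of the starting points of the rich walks of length at least $n$. For each $x\in D_n$ we fix one such walk and denote its length by $\ell_n(x)$. The hot sites which are not doors are sparse.

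\begin{lem}\label{lem:sparse}
If $B\ni o$ is finite and connected, then $|(B\cap H)\setminus D_n|\le2\eps(|B|+n)$.
\end{lem}

\begin{proof}
Enlarge $B$ to a connected set with $|B|+n$ sites and walk around a spanning tree. This closed walk has $2(|B|+n-1)\ge n$ steps and uses each site at most $\Delta$ times per turn. Mark its visits to $H\setminus D_n$. If the inequality fails, more than a fraction $\eps$ of the visits are marked. Start at a point where the partial sums of $\mathbf 1_{\text{marked}}-\eps$ are minimal. Then every initial segment of the periodic walk has at least a fraction $\eps$ of marks, and in particular the first site is marked. One full turn, continued up to the next visit to $o$, is a rich walk. So the first site is in $D_n$, a contradiction.
\end{proof}

Consequently a dispersive walk loses little, before it meets a door, if the hot sites are cooled.

\begin{lem}\label{lem:cool}
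Let $K\ge1$, $\lambda'<\lambda''$ and $\lambda''\|\mu_{X\setminus H}\|<1$. There are $\beta>1$, $C$, and a kernel $\rho\le\lambda''\mu$, bounded away from zero on the edges and with $\|\rho\|<1$, such that for all small $\eps$ and all $n$,
\[
(\lambda')^{|\gamma|}\mu(\gamma)\le e^{Cn}\beta^{-|\gamma|}\rho(\gamma)
\]
for every $K$-dispersive walk $\gamma$ from $o$ which avoids $D_n$ before its last site.
\end{lem}

\begin{proof}
Obtain $\rho$ from $\lambda''\mu$ by multiplying by $\kappa$ on the edges which meet $H$. For small $\kappa$ we have $\|\rho\|<1$. Let $j=|\gamma|$. By Lemma~\ref{lem:sparse} and the Cauchy--Schwarz inequality, at most $\sqrt{2K\eps}\,(j+n)$ indices $i<j$ have $\gamma_i\in H$. Hence $\rho(\gamma)\ge\kappa^{2\sqrt{2K\eps}(j+n)+1}(\lambda'')^j\mu(\gamma)$. Take $\beta=\sqrt{\lambda''/\lambda'}$.
\end{proof}

\section{The comparison with an oriented percolation}\label{sec:perc}

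Let $p,\delta\in(0,1/2]$ satisfy $\log(1/\delta)\le1/p$. Consider the points $(i,t)\in\{0,\dots,L\}\times\Z$ with $i+t$ even, and the arcs $(i,t)\to(i\pm1,t+1)$. Each \emph{link} $\{i,i+1\}$ is either strong or weak. Arcs are open independently, with probability $1-\delta$ across a strong link and $p$ across a weak one.

Let $J$ be an interval of columns with $|J|\ge1$ links. A \emph{vertical crossing} of $J\times[0,t]$ is an open path in $J$ from time $0$ to time $t$. Let $a_J(t)$ be the probability that there is none, and define the lifetime
\[
Z(J):=\inf\{t/a_J(t):\ t=2,4,6,\dots\}.
\]
It increases with $J$ and satisfies $2\le Z(J)\le2\delta^{-|J|}$. For a strong link, $Z\ge1/\delta$.

We use the following consequence of planarity. Suppose that two open paths in $J$ run throughout a time window, and that the window contains open crossings of $J$ from left to right and from right to left. Then one can pass from the first path to the second within the window.

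The next bound is uniform in the positions of the strong links.

\begin{lem}\label{lem:life}
There is an absolute constant $C_1$ such that, if $g$ links are strong, then $Z([0,L])\ge\delta^{-g/C_1}p^L$.
\end{lem}

\begin{proof}
Let $P_s(x,y)$ be the probability that a given point of column $x$ is joined to column $y$ exactly $s$ time units later. By time reversal $P_s$ is symmetric. Put $b_t(x,y)=-\log\max_{0\le s\le t}P_s(x,y)$, and write $b_t(I)$ when $x,y$ are the ends of $I$. For $x\le y\le z$ and $t\ge2$, concatenation and a union bound over the time of passage at $y$ give
\begin{equation}\label{eq:add}
\begin{split}
b_{t+t'}(x,z)&\le b_t(x,y)+b_{t'}(y,z),\\
b_t(x,z)&\ge b_t(x,y)+b_t(y,z)-2\log t.
\end{split}
\end{equation}
Let $F_T(I)$ be the maximum of $\sum_i\log(Z(W_i)/T)$ over all families, possibly empty, of subintervals of $I$ without common links.

Take an even $t\ge\max(100,1/p)$ with $t>|I|$, and put $T=t^{28}$. Let $W_1,\dots,W_\nu$, ordered from left to right, attain $F_T(I)$. We claim that
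\begin{equation}\label{eq:key}
\nu\log t\le3\big(b_t(I)-b_{t^{30}}(I)\big)+9\log t.
\end{equation}
We may assume $\nu\ge1$. The proof has three parts.

\emph{Consecutive intervals are hard to cross.} Here we adapt \cite[Proposition 2.9]{SV}. Let $J$ be the smallest interval containing $W_i\cup W_{i+1}$, and let $[x,y]$ satisfy $J\subseteq[x,y]\subseteq I$. Put $\pi=e^{-b_t(x,y)}$, $z=Z(W_i)Z(W_{i+1})$ and $s=2t\lceil\pi^{-1}\log z\rceil$. A window of length $s$ lacks a crossing of $J$ in a given direction with probability at most $1/z$. By independence, $a_J(u)\le u^2/z$ for even $u$. For even $u\ge s$, we join vertical crossings of duration $2s$ by planarity and get
\[
a_J(u)\le\lceil u/s\rceil(4s^2+2)/z\le10us/z.
\]
Thus $Z(J)\ge z/(10s)\ge\pi z/t^4$, since $1\le\log z\le2t^2$. The maximality of the family gives $Z(J)\le z/T$. Therefore $\pi\le t^{-24}$.

\emph{A path can wait in each interval.} By maximality $Z(W_i)\ge T$, so $a_{W_i}(T/2)\le1/2$. Hence some column $w_i\in W_i$ starts a path of duration $T/2$ in $W_i$ with probability at least $1/(2t)$. For each $s\le T/2$ there is then $v$ with $P_s(w_i,v)\ge1/(2t^2)$. By symmetry $P_{2s}(w_i,w_i)\ge t^{-5}$.

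\emph{Waiting makes crossing easier.} Let $x=w_i$ and $y=w_{i+3}$, and choose $u\le t$ with $P_u(x,y)=e^{-b_t(x,y)}=:\pi$. By the first part $\pi\le t^{-24}$. Put $k=T/t$. Let $V$ count the integers $0\le a<k$ for which a path from a given point of column $x$ is at $x$ after time $at$, at $y$ after time $at+u$, and at $y$ after time $T+u$. Then $\E V\ge t^{-10}k\pi$, and $V$ is at most a binomial variable with parameters $k,\pi$. The second moment inequality gives
\[
P_{T+u}(x,y)\ge t^{-20}\frac{k\pi}{1+k\pi}\ge t^3\pi.
\]
Now cut $I$ at $w_1,w_4,\dots,w_{3r+1}$, where $r=\lfloor(\nu-1)/3\rfloor$. By \eqref{eq:add},
\[
b_{t^{30}}(I)\le b_t(I)+2(r+1)\log t-3r\log t.
\]
Since $\nu\le3r+3$, this proves \eqref{eq:key}.

We now sum over scales. Let $l_0$ be the least even integer with $l_0\ge\max(10,1/p)$, and put $l_{k+1}=l_k^{60}$, $t_k=l_k^2$, $T_k=t_k^{28}$. Cut $[0,L]$ at the multiples of $l_k$. Let $\mathcal F_k$ and $\mathcal B_k$ be the sums of $F_{T_k}(I)$ and $b_{t_k}(I)$ over the pieces $I$. By \eqref{eq:add}, $\mathcal B_{k+1}\le\sum_Ib_{t_k^{30}}(I)$. The optimal families at level $k$ are admissible at level $k+1$, where each of their intervals loses at most $\log T_{k+1}=1680\log t_k$. So \eqref{eq:key} yields
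\[
\mathcal F_k-\mathcal F_{k+1}\le C(\mathcal B_k-\mathcal B_{k+1})+C(L/l_k+1)\log t_k,
\]
with $C$ absolute. Moreover $\mathcal B_0\le L\log(1/p)$ and $\mathcal F_0\ge g\log(1/\delta)-CL\log(1/p)$.

Let $Z=Z([0,L])$, and let $k$ be the first index with $T_k>Z$. Then $\mathcal F_k=0$ and $\log t_k\le\log t_0+60\log Z$. Summing over the earlier indices gives $g\log(1/\delta)\le C_1(L\log(1/p)+\log Z)$.
\end{proof}

We transfer this estimate to the BRW. A pruned BRW \emph{releases} a particle when it hands it over, alive, for another use.

\begin{lem}\label{lem:res}
Given $\lambda,R,\eps,M$, there are integers $T,b,m_1,j_0$ and $p>0$ with the following property. To each rich walk $(v_0,\dots,v_\ell)$ one can associate a pruned BRW with parameter $\lambda$, called its reservoir, which starts from one particle at $v_0$ and has at most $m_1$ particles per site. For $j_0\le j\le\ell$:
\begin{enumerate}
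\item up to time $(j+1)T$ the reservoir stays in $B(v_0,j+b)$;
\item a certain event, called ignition, is determined at time $(j+1)T$ and has probability at least $p^{j+1}$;
\item given ignition, with probability at least $1-e^{-j}$ the reservoir releases a particle at $o$ at $e^{M\ell}$ or more later integer times.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta_t$ be the BRW started at a hot site $x$. Then
\[
\E\eta_t(x)=e^{-t}\sum_n\mu^{(n)}(x,x)\frac{(\lambda t)^n}{n!}\ge e^{-t}\sum_i\frac{2^it^{2Ri}}{(2Ri)!},
\]
which exceeds $2$ at some integer time $T_0$ depending only on $R$. The second moment of $\eta_{T_0}(x)$ is bounded uniformly in $x$. Applying the Paley--Zygmund inequality to the embedded Galton--Watson process, we find $p_0\in(0,1)$ such that $\Prob(\eta_{iT_0}(x)\ge2^{i-1})\ge p_0$ for all $i$ and all hot $x$.

Let $T$ be a large multiple of $T_0$. A \emph{packet} consists of $2T^2$ particles at a hot site, or of $2$ particles at any other site. In time $T$, one particle produces a packet at a prescribed site within distance $1$ with probability at least $ce^{-2T}$. Half a packet at a hot site fails to produce a packet there with probability at most $(1-p_0)^{T^2}$. Suppress all births in such a family once it has had $b$ members. For large $b$, and after extra thinning, we may take the two success probabilities to be exactly $p=e^{-3T}$ and $1-\delta$, where $\delta=2(1-p_0)^{T^2}$.

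Put $L=2\ell+1$ and place columns $2i$ and $2i+1$ at the site $v_i$. The link between them is strong if $v_i$ is hot, and all other links are weak. In a first period of length $T$, the initial particle tries to produce a packet for $(0,0)$. In each later period, the two halves of the packet of $(i,t)$ try to produce packets for $(i\pm1,t+1)$. We keep at most one packet for each point and remove all other particles. A packet in column $L$ releases one particle from its unused half.

The occupied points form the cluster of $(0,0)$ in the percolation above. Each family stays within distance $b$ of its starting site and the walk is $2\Delta$-bounded, so the number of particles per site is bounded. Ignition means that the first packet is produced and the diagonal from $(0,0)$ to $(j,j)$ is open. This gives (1) and (2).

The interval $[0,i]$ has at least $\eps i/3$ strong links. For large $T$, we have $p\le e^{-M}$, and Lemma~\ref{lem:life} gives $Z([0,i])\ge p^{-7i}$ for $1\le i\le L$. Put $i_0=j$ and $i_{r+1}=\min(2i_r,L)$, until $L$ is reached. Let $s_r$ be a multiple of $4$ between $p^{-6i_r}$ and $2p^{-6i_r}$. We require:
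\begin{itemize}
\item for each $r$, a vertical crossing of $[0,i_r]\times[0,s_r]$;
\item if $i_r<L$, an open diagonal in each direction across $[0,i_{r+1}]$ during $[s_r/2,s_r]$;
\item if $i_r=L$, at least $p^{-L}$ open diagonals from column $0$ to column $L$ during $[s_r/2,s_r]$.
\end{itemize}
Each window offers at least $s_r/8$ disjoint diagonals in each direction, and each is open with probability at least $p^{2i_r}$. So the requirements fail with total probability at most $Cp^j\le e^{-j}$. They are increasing events, hence the same bound holds given ignition. The initial diagonal meets the first vertical crossing. By planarity the cluster then passes to each of the following ones, and it contains the endpoints of the final diagonals. This proves (3).
\end{proof}

\section{Survival of the truncated process}\label{sec:surv}

The next lemma carries particles over any distance with a bounded number of particles per site.

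\begin{lem}\label{lem:transport}
Let $\lambda''<\lambda$ and $\beta>1$. Let $\rho\le\lambda''\mu$ be bounded away from zero on the edges, with $\|\rho\|<1$. There are $m_0$, $C$ and $h$, with $1/h\in\N$, such that the following holds. Let $D\subseteq X$, and let $Q$ be a law on infinite walks from $o$ with
\[
Q[\gamma]\le A\beta^{-|\gamma|}\rho(\gamma)
\]
for all $\gamma$ which avoid $D$ before their last site. Insert a particle at $o$ at each of $k$ distinct integer times. Their progeny, with parameter $\lambda$, can be pruned to at most $m_0$ particles per site, by a rule which does not depend on these times, so that:
\begin{enumerate}
\item if $D=\emptyset$, it survives with positive probability;
\item if $Q$-almost every walk meets $D$, then for every $u\ge1$, with probability at least $1-CAu/k$, it releases at least $u$ particles in $D$, at multiples of $h$.
\end{enumerate}
\end{lem}

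\begin{proof}
Divide time into periods of length $h$. In each period allow each particle at most one child, and no grandchildren. For small $h$ we can thin at the end of the period, so that a particle at $x$ remains with probability $1-h$ and leaves a child at $y$ with probability $h\rho(x,y)$. The mean matrix $S=(1-h)I+h\rho$ has norm $\sigma<1$, so $S^{(d)}(x,y)\le\sigma^d$.

At the end of each period give each particle a new uniform label in $\{1,\dots,N\}$; an inserted particle gets label $1$. Keep one particle for each site and label, and release those in $D$. We may take $m_0=N(\Delta+1)+1$. Counting time in periods, we have an oriented percolation on \emph{nodes} (site, label, time). Each node has at most two outgoing arcs, a stay and a move, independently of the other nodes.

A \emph{trajectory} $\pi$ is a sequence of stays and moves from $o$, which does not continue after reaching $D$. Put $q=h\sqrt\beta<1$. If $\pi$ has $t$ steps, of which $j$ are moves and form the walk $\gamma$, set
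\[
\widetilde Q[\pi]=(1-q)^{t-j}q^jQ[\gamma],\qquad
F(\pi)=\frac{\widetilde Q[\pi]}{(1-h)^{t-j}h^j\rho(\gamma)}.
\]
The denominator is the expected number of open paths with trajectory $\pi$ from a given node over $o$. We have $F(\pi)\le A\vartheta^t$, where $\vartheta=\max\{(1-q)/(1-h),\beta^{-1/2}\}<1$. One further step multiplies $F$ by at most a constant.

For an insertion time $s$, let $Y_s(z)$ be the sum of $F$ over the open paths from that insertion to the node $z$. Put $Y=\sum_sY_s$. We claim that, for large $N$,
\begin{equation}\label{eq:second}
\E\sum_zY(z)^2\le CAk.
\end{equation}
Let $s'\le s$. Fix a path from $s$ up to time $t$, and condition on its being open. Count the paths from $s'$ to its endpoint, with weight $A\vartheta^{t-s'}$, according to the times $t_1<\dots<t_l=t$ at which the two paths share a node.

The expected number of initial pieces up to $t_1\ge s$ is at most $1$. Between consecutive meetings $d$ periods apart, there are two possibilities. Either $d=1$ and the second path uses the same arc, or it leaves by the only other arc. In the second case the expected number of pieces is at most $\sigma^{d-1}/N$, because the last label must match. The total weight of one piece is therefore at most
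\[
\vartheta+\frac1{N(1-\sigma)},
\]
which is less than $1$ for large $N$. These bounds do not depend on the first path. The $\widetilde Q$-masses of the trajectories of a given duration sum to at most $1$. Summing over $t$ and over the meeting times, we get $\E\sum_zY_s(z)Y_{s'}(z)\le CA\sum_{t_1\ge s}\vartheta^{t_1-s'}$. Summing over $s'\le s$ gives \eqref{eq:second}.

Let $W_t$ be the sum of $Y$ over the nodes at time $t$ and over the earlier nodes in $D$, plus the number of insertions after time $t$. It is a martingale of mean $k$. Given the past, the nodes $z$ at time $t$ contribute independent amounts to $W_{t+1}$, each at most $CY(z)$. By \eqref{eq:second}, $W_t$ converges in $L^2$ to some $W$ of variance at most $CAk$. This proves (1).

In case (2), the expected contribution of the nodes outside $D$ tends to $0$. So $W$ is the sum of $Y$ over the nodes in $D$, and at least $W^2/\sum_zY(z)^2$ of these nodes are reached. Apply Chebyshev's inequality to $W$ and Markov's inequality to $\sum_zY(z)^2$.
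\end{proof}

We can already answer the second question of \cite{BZ}. Condition \eqref{eq:loc} is not needed.

\begin{teo}\label{th:weak}
If $\lambda_w<\lambda_s$, then $\lambda_w^m\to\lambda_w$ as $m\to\infty$.
\end{teo}

\begin{proof}
Let $\lambda_w<\lambda'<\lambda''<\lambda<\lambda_s=1/\|\mu\|$. At $\lambda'$ the BRW has an infinite line with positive probability, which gives a law $Q$ as in \eqref{eq:frostman}. Apply Lemma~\ref{lem:transport}(1) with $\rho=\lambda''\mu$ and $\beta=\lambda''/\lambda'$. It shows that $\lambda_w^{m_0}\le\lambda$. Since $\lambda_w^m\ge\lambda_w$, the claim follows.
\end{proof}

\begin{rem}\label{rem:drift}
Symmetry cannot be dropped. On $\N$, with $o=0$, let $\mu(i+1,i)=1/64$. Let $\mu(i,i+1)=1/64$ if $2^k\le i<2^k+k^2$ for some $k\ge5$, and $\mu(i,i+1)=1$ otherwise. The particles whose ancestors always moved right form a branching process in a varying environment, with bounded offspring variances and mean size $\lambda^ne^{o(n)}$. So $\lambda_w\le1$. The function $\phi(i)=8^{-i}$ satisfies $\mu\phi\le\phi/4$, so $\lambda_s\ge4$.

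Take $\lambda=2$. The mean number of particles of the BRW$_m$ at $i$ at time $t$ is at most $\min(m,8^ie^{-t/2})$. Hence the particles at $2^k$ have at most $Cm2^k$ children in total, on average. Each child has a descendant crossing the next $k^2$ sites, without returning to $2^k$, with probability at most $C16^{-k^2}$. So the BRW$_m$ almost surely stays in a finite set and dies out. Thus $\lambda_w^m\ge2$ for all $m$.
\end{rem}

\begin{teo}\label{th:upper}
If \eqref{eq:loc} holds, then $\lim_m\lambda_w^m\le\lambda_w^*$ and $\lim_m\lambda_s^m\le\lambda_s^*$.
\end{teo}

\begin{proof}
Let $\lambda'<\lambda''<\lambda$, and suppose that at $\lambda'$ there is a dispersive line with positive probability. For some $K$ we get a law $Q$ on $K$-dispersive walks which satisfies \eqref{eq:frostman} with $\lambda'$. Choose $H=H(\lambda,R)$ with $\lambda''\|\mu_{X\setminus H}\|<1$, and then $\rho,\beta,\eps$ by Lemma~\ref{lem:cool}. For some $C_2$ and all $n$,
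\begin{equation}\label{eq:cooledQ}
Q[\gamma]\le e^{C_2n}\beta^{-|\gamma|}\rho(\gamma)\quad\text{if $\gamma$ avoids $D_n$ before its last site.}
\end{equation}

If for some $n$ the walk avoids $D_n$ with positive $Q$-probability, we condition on this event. Lemma~\ref{lem:transport}(1) then gives global survival. This case cannot occur if $Q$ is carried by recurrent walks, by \eqref{eq:cooledQ} and $\sum_j\rho^{(j)}(o,o)<\infty$. It remains to prove local survival when $Q$-almost every walk meets every $D_n$.

Take $M=C_2+2$ in Lemma~\ref{lem:res}. Stage $n$ begins when the reservoir of a door in $D_n$ has just ignited, with $j=\lfloor\sqrt n\rfloor$. Insert the first $\lceil e^{Mn}\rceil$ particles which it releases into the process of Lemma~\ref{lem:transport}, with $D=D_{n+1}$. Except with probability $e^{-\lfloor\sqrt n\rfloor}+Ce^{-n}$, that process would release at least $e^n$ particles in $D_{n+1}$ if left running.

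Now put $j=\lfloor\sqrt{n+1}\rfloor$. Consider these particles in order of release, breaking ties by a fixed rule. Each starts the reservoir of its door, unless another attempt has started within distance $2(j+b)$ in the last $(j+1)T$ time units. An attempt which does not ignite is removed after time $(j+1)T$. Thus simultaneous attempts occupy disjoint sets of sites.

Each attempt excludes at most $e^{Cj}$ particles. So $e^n$ releases provide at least $e^{n-Cj}$ attempts, which ignite independently, each with probability at least $p^{j+1}$. At the first ignition we remove all other particles and begin stage $n+1$.

For large $n$, stage $n$ fails with conditional probability at most $2e^{-\lfloor\sqrt n\rfloor}$, which is summable. Any given stage can be begun with positive probability from one particle at $o$. So with positive probability all the later stages succeed. Each stage takes at least one time unit and visits $o$, and no site holds more than $m_0+2m_1$ particles. Hence the BRW$_{m_0+2m_1}$ survives locally at $\lambda$.
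\end{proof}

\section{The contact process away from the doors}\label{sec:away}

For the converse we must show that sparse hot sites give the truncated process almost no advantage. A first moment bound by the BRW cannot do this, since it diverges at a single hot site.

Fix $N$, $\lambda_1<\lambda_2<\lambda_3$ and a hot set $H$ with $\lambda_2\|\mu_{X\setminus H}\|<1$. We construct CP$_N(\lambda_1)$ from Poisson processes of arrows and recovery marks, indexed by all real times. A \emph{path} is an infection path of this construction, and we describe its position by the site of $X$ over which it lies.

Let $Y\subseteq X\setminus D_n$ be a finite set containing $o$, and keep only the arrows which start over $Y$. A path is \emph{admissible} if it starts from $(o,1)$ at time $0$ and ends with an arrow.

\begin{teo}\label{th:away}
There are $K$ and $C$ such that the following holds for all small $\eps$ and all such $n$ and $Y$.
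\begin{enumerate}
\item The expected number of arrows which end an admissible path at $o$ is at most $e^{Cn}$.
\item One can assign to each admissible path a $K$-bounded walk with the same first and last sites, so that for every finite walk $\gamma$,
\[
\Prob(\text{some assigned walk begins with }\gamma)\le e^{Cn}\lambda_3^{|\gamma|}\mu(\gamma).
\]
\end{enumerate}
\end{teo}

The proof takes five steps. Choose $\sigma<1$ larger than both $\lambda_1/\lambda_2$ and $\lambda_2\|\mu_{X\setminus H}\|$. Let $w_0$ be a large integer and put
\[
w_k=20^kw_0,\qquad t_k=\sigma^{-w_k/30},\qquad\tau_{k-1}=t_k^{1/2}\qquad(k\ge0).
\]
Thus $t_{k+1}=t_k^{20}$ and $\tau_k=t_k^{10}$. Neither $w_0$ nor any constant below depends on $\eps$, $n$ or $Y$. Put $\cH=H\cap Y$.

\begin{step}\emph{Grouping the hot sites.}\end{step}

We proceed in rounds $k=0,1,\dots$, in each of which some regions are declared \emph{dead of rank $k$}. Initially all sites of $\cH$ are active. Let $d_k$ be the graph pseudometric in which an edge has length $0$ if it lies in a dead region of rank less than $k$, and length $1$ otherwise. The \emph{$k$-regions} are the connected components of the set of sites within $d_k$-distance $w_k$ of an active site. The active sites of a $k$-region form a \emph{$k$-core}.

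For $k\ge1$, a $k$-core $P$ is a union of $(k-1)$-cores $P'$, called its parts. Define the \emph{fuel} of $P$ by $f(P)=t_0^2|P|$ if $k=0$, and otherwise by
\[
f(P)=\frac{|P|}{t_{k-1}}+\sum_{P'}\Big(f(P')-\tfrac12\log t_{k-1}\Big).
\]
Here a core is always considered together with its round. If $f(P)\le\log t_k$, the region is dead of rank $k$, and the sites of $P$ cease to be active.

A region of an earlier round is either contained in a given $k$-region or disjoint from it. Every site of $\cH$ in a $k$-region belongs either to its core or to the core of a dead region of smaller rank inside it.

Each summand in the definition of $f$ is positive. So a dead core $T$ has rank $k\ge1$ and satisfies $|T|\le t_{k-1}\log t_k\le t_k$. For any $k$-core $T$, let $\cP_j$ be its partition into $j$-cores. Then
\[
0<f(T)=t_0^2|T|+\sum_{j<k}\Big(\frac{|T|}{t_j}-\tfrac12|\cP_j|\log t_j\Big).
\]
Since $\log t_j$ is proportional to $w_j$, this gives
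\begin{equation}\label{eq:fuel}
\sum_{j\le k}|\cP_j|\,w_j\le C|T|.
\end{equation}
In particular the procedure ends, and the dead cores partition $\cH$.

\begin{step}\label{st:islands}\emph{There are disjoint connected sets, called islands, which cover $\cH\cup\{o\}$ and have the following properties. Each dead core lies in one island. If a dead region contains $o$, its core lies in the island of $o$. Every island $A$ satisfies $|A|\le1+C|A\cap\cH|$.}\end{step}

Regard the single sites of $\cH$ as $(-1)$-cores. Let $G_k$ be obtained from $X$ by collapsing each $k$-core, and each dead region which is maximal among those of rank less than $k$. Thus $G_{-1}=X$. We build a set of edges, starting from the empty set in a $G_k$ without cores. We pass from $G_k$ to $G_{k-1}$ in two moves.

First split each $k$-core into its $q$ parts and reconnect them with at most $(q-1)(2w_k+1)$ new edges. This is possible because its region is connected. Charge these edges equally to the parts. Call the collapsed parts and the image of $o$ \emph{terminals}. Delete edges, without disconnecting any terminals, until every component with an edge is a tree whose leaves are terminals.

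Next expand each dead region of rank $k-1$, leaving its core and the dead regions inside it collapsed. Join to the core each endpoint, in this region, of an edge already present. Do the same for $o$ if it lies in the region. Each connection needs at most $w_{k-1}$ edges. Consider a tree containing $q$ parts and $q'\ge1$ such regions. It has at most $q+1$ leaves, so the degrees of these regions sum to at most $2q'+q+1$. It therefore receives at most $4(q+q')w_{k-1}$ new edges, which we charge equally to its $q+q'$ cores of round $k-1$.

The islands are the final components, including isolated sites of $\cH\cup\{o\}$. Cores which have been connected are never separated. An edge which is never deleted stays connected to the cores to which it was charged. Each $j$-core with $j\ge0$ is charged at most $Cw_j$, and each $(-1)$-core at most $2w_0+1$. Summing \eqref{eq:fuel} over the dead cores of an island bounds its number of edges as required.

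\begin{step}\emph{Reduction of paths.}\end{step}

Let $S$ be dead of rank $k$, with core $T$. For $a,b\in T$, let $n_t(a,b)$ be the expected number of vertices over $b$ reached at time $t$ from $(a,1)$ at time $0$ by paths in $S$. In Step~\ref{st:life} we prove, by induction on $k$, that
\begin{equation}\label{eq:block}
\int_0^\infty e^{t/\tau_k}n_t(a,b)\,dt\le\tau_k.
\end{equation}
We first derive the consequences which the induction will use.

Follow a path which ends with an arrow. At a site outside $\cH$, retain its next arrow. At a site of the core $T$ of a dead region $S$, skip to the last arrow which starts in $T$ before the path leaves $S$ or ends, and retain that arrow. The skipped portion is a \emph{block}, with the same rank as $S$. Continue from the end of the retained arrow. Let $y_0$ be the initial site, and let the retained arrows go from $x_i$ to $y_{i+1}$. Then either $x_i=y_i\notin H$, or $x_i$ and $y_i$ are in the same dead core. We call $(y_0,y_1,\dots)$ the \emph{reduced sequence}.

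Between an entrance into a dead region $S$ of rank $k$ and a block at its core, the $d_k$-distance to the core falls from $w_k$ to $0$. Blocks of smaller rank do not change this distance. So at least $w_k$ retained arrows use edges for which $S$ is the smallest dead region containing them. Two blocks at the same core are separated by an exit from its region. Hence the blocks which precede the $j$-th retained arrow satisfy
\begin{equation}\label{eq:moat}
\sum_{\text{blocks}}w_{\text{rank}}\le j+W,
\end{equation}
where $W$ is the sum of $w_{\text{rank}}$ over the dead regions which contain $y_0$ and are allowed to supply blocks.

Put $J(x,x)=1$ for $x\notin H$, and $J(a,b)=t_k^{-20}=\tau_k\sigma^{w_k}$ for $a,b$ in the same dead core of rank $k$. All other entries of $J$ are zero. Define $L=\lambda_2J\mu$. The operator $J$ is positive semidefinite, and its restriction to $H$ has norm at most $t_0^{-2}$. So $\lambda_2\|J^{1/2}\mu J^{1/2}\|\le\sigma$ for large $w_0$, and
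\begin{equation}\label{eq:L}
\|L^j\|\le C\sigma^j,\qquad\text{with $C$ independent of $w_0$.}
\end{equation}

Allow only blocks of rank at most $i$, where $i\ge-1$, and assume \eqref{eq:block} for these ranks. Fix a starting vertex and $y=(y_0,\dots,y_j)$. Count the sequences of arrows which are the first $j$ retained arrows of some path and give $y$. Weight each by $e^{t/\tau_i}$, where $t$ is the time elapsed at its last arrow. We claim that
\begin{equation}\label{eq:first}
\text{the expected weighted count is at most }\sigma^{-W}L(y).
\end{equation}
Indeed, integrate over the times of the arrows by the Mecke formula. The required connections lie in disjoint time intervals, so they are independent. An arrow contributes $\lambda_1\mu(x_l,y_{l+1})$. A wait outside $H$ contributes at most $(1-1/\tau_{-1})^{-1}$. A block of rank $k$ contributes at most $\tau_k=\sigma^{-w_k}J(y_l,x_l)$. Now use \eqref{eq:moat} and the inequality $\lambda_1\le\sigma(1-1/\tau_{-1})\lambda_2$, which holds for large $w_0$.

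\begin{step}\label{st:life}\emph{Proof of \eqref{eq:block}.}\end{step}

Let $S$ be dead of rank $k$ with core $T$, and assume \eqref{eq:block} for smaller ranks. An \emph{excursion} is a path in $S$ which begins with an arrow from $T$ and ends at its first arrow into $T$. It may consist of a single arrow. Retain its first arrow and reduce the rest as above. It starts outside all the regions which supply its blocks, so \eqref{eq:moat} holds with $W=0$.

Let $P\subseteq T$ and $i<k$. Consider the reduced excursions from $P$ to $P$ with at least $w$ retained arrows and with blocks of rank at most $i$. By \eqref{eq:L} and \eqref{eq:first}, their expected number per unit time, weighted by $e^{\text{duration}/\tau_i}$, is at most
\begin{equation}\label{eq:exc}
N\sum_{l\ge\max(w,1)}\langle\mathbf 1_P,\lambda_2\mu L^{l-1}\mathbf 1_P\rangle\le C|P|\sigma^w.
\end{equation}
Again $C$ is independent of $w_0$.

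For $j\le k$, call an excursion \emph{$j$-bad} if it leaves the $j$-region where it starts, or lasts more than $t_j$. If it leaves that region, it has at least $w_j$ retained arrows. If it does not, its blocks have rank less than $j$. So the arrows which begin a $j$-bad excursion from $P$ to $P$ have intensity at most
\begin{equation}\label{eq:bad}
C|P|\big(\sigma^{w_j}+e^{-t_j/\tau_{j-1}}\big)\le|P|\,t_j^{-25}.
\end{equation}

Let $P\subseteq T$ be a $j$-core. A \emph{$j$-path in $P$} is a path in $S$ from $P$ to $P$ which avoids $T\setminus P$ and whose excursions last at most $t_j$. Let $\cK_j(P,u)$ be the event that no such path spans the time interval $[u,u+t_j]$. This event is decreasing in the arrows and increasing in the recovery marks. It depends only on the times in $[u-t_j,u+2t_j]$. We show by induction on $j\le k$ that
\begin{equation}\label{eq:cut}
\Prob(\cK_j(P,u))\ge e^{-f(P)}.
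\end{equation}

For $j=0$ it suffices that no arrow starts in $P$ during $[u-t_0,u+t_0]$ and that every vertex over $P$ recovers during $(u,u+t_0)$. This has probability at least $e^{-t_0^2|P|}$ for large $w_0$.

Now let $P$ be a $(j+1)$-core. Let $G$ be the event that no $j$-bad excursion from $P$ to $P$ begins during $[u-t_{j+1},u+2t_{j+1}]$. Given everything except the arrows which start in $T$, the arrows which begin such excursions form a Poisson process. Jensen's inequality and \eqref{eq:bad} give
\[
\Prob(G)\ge\exp(-3t_{j+1}|P|t_j^{-25})\ge e^{-|P|/t_j}.
\]
The interval $[u,u+t_{j+1}]$ contains at least $t_j$ disjoint windows of the form $[u'-t_j,u'+2t_j]$. Each part $P'$ has $f(P')>\log t_j$. So $\cK_j(P',u')$ occurs in at least one window with probability at least
\[
1-\exp(-t_je^{-f(P')})\ge\tfrac12t_je^{-f(P')}\ge e^{-f(P')+\frac12\log t_j}.
\]
On $G$, a $(j+1)$-path spanning $[u,u+t_{j+1}]$ contains a $j$-path in a single part which spans the same interval. Thus $G$ and these events, one for each part, imply $\cK_{j+1}(P,u)$. The Harris--FKG inequality and the definition of $f$ give \eqref{eq:cut}.

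Since $S$ is dead, $\Prob(\cK_k(T,u))\ge1/t_k$. By independence of disjoint windows, a $k$-path in $T$ spans $[0,t]$ with probability at most $2e^{-t/(3t_k^2)}$. The integral of this bound against $e^{t/\tau_k}dt$ is at most $12t_k^2$. By \eqref{eq:exc} with $i=k-1$, the reduced excursions lasting more than $t_k$, weighted by $e^{\text{duration}/\tau_k}$, have intensity at most $C|T|e^{-\sqrt{t_k}/2}\le t_k^{-3}$.

Every path in $S$ from $T$ to $T$ alternates between $k$-paths and such long excursions, in disjoint time intervals. Hence the left side of \eqref{eq:block} is at most
\[
N\sum_{l\ge0}(12t_k^2)^{l+1}t_k^{-3l}\le\tau_k.
\]

\begin{step}\emph{Proof of Theorem~\ref{th:away}.}\end{step}

Let $\gamma$ be a walk of length $j$ from $o$, and let $\Sigma$ be the total size of the islands which it meets. Together with $\gamma$ these islands form a connected set. Each of them, except possibly that of $o$, meets $\cH$. By Step~\ref{st:islands} and Lemma~\ref{lem:sparse}, $\Sigma\le1+C\eps(\Sigma+j+n)$. For small $\eps$ it follows that
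\begin{equation}\label{eq:Sigma}
\Sigma\le2+C\eps(j+n).
\end{equation}
Taking $j=0$ and using \eqref{eq:fuel}, we get $W\le Cn$ for paths from $o$. Part (1) now follows from \eqref{eq:L} and \eqref{eq:first}.

For part (2), read the reduced sequence from $i=0$ and write down a walk as follows.
\begin{itemize}
\item If $y_i$ is in an island, let $i'$ be the last index with $y_{i'}$ in that island. Write a self-avoiding walk in the island from $y_i$ to $x_{i'}$, or to $y_{i'}$ if the sequence ends there.
\item Otherwise write $y_i$. If this site has now been written $K$ times, let $i'$ be the last index with $y_{i'}=y_i$. If not, let $i'=i$.
\end{itemize}
Then continue from $i'+1$. The result is a $K$-bounded walk with the required ends.

Suppose that it begins with $\gamma$. Then an initial piece of the reduced sequence consists of the steps of $\gamma$ which start outside the islands, with at most $\Sigma+(j+1)/K$ further sequences inserted. The positions and ends of the insertions are determined by $\gamma$. By \eqref{eq:L}, the total $L$-weight of the choices for one insertion is at most $C$. On the steps just mentioned, $L\le\lambda_2\mu$. There are at most $\Sigma$ other steps of $\gamma$, and on each $\lambda_2\mu\ge c$. By \eqref{eq:first}, the probability in (2) is therefore at most
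\[
e^{Cn}\,C^{\Sigma+(j+1)/K}\lambda_2^j\mu(\gamma).
\]
In view of \eqref{eq:Sigma}, it suffices to take $K$ large and $\eps$ small. \qed

\section{The limits of $\lambda_w^m$ and $\lambda_s^m$}\label{sec:limits}

We turn the walks of Theorem~\ref{th:away} into lines of descent. The first lemma is the second moment argument of Lyons \cite{Ly}.

\begin{lem}\label{lem:lyons}
Let $\lambda_3<\lambda$, and let $Q$ be a law on finite walks from $o$ with $Q[\gamma]\le A\lambda_3^{|\gamma|}\mu(\gamma)$. With probability at least $(1-\lambda_3/\lambda)/(2A)$, the BRW with parameter $\lambda$ has a particle whose ancestry traces a walk in the support of $Q$.
\end{lem}

\begin{proof}
Give a particle with ancestry $\gamma$ the weight $Q(\{\gamma\})/(\lambda^{|\gamma|}\mu(\gamma))$. The total weight $V$ has mean $1$. A particle at $x$ has on average $2\lambda^2\mu(x,y)\mu(x,y')$ ordered pairs of distinct children at $y,y'$. Splitting according to the last common ancestor, we get
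\[
\E V^2\le2\sum_\gamma\frac{Q[\gamma]^2}{\lambda^{|\gamma|}\mu(\gamma)}\le2A\sum_{j\ge0}(\lambda_3/\lambda)^j.
\]
Finally $\Prob(V>0)\ge1/\E V^2$.
\end{proof}

\begin{lem}\label{lem:line}
Let $\lambda_3<\lambda$ and $H=H(\lambda,R)$, and fix $\eps,K,C_3$. Suppose that for all large $n$ there is a law $Q_n$ on $K$-bounded walks from $o$, each ending at some $x\in D_n$ and of length at most $C_3\ell_n(x)$, such that
\begin{equation}\label{eq:Qn}
Q_n[\gamma]\le e^{C_3n}\lambda_3^{|\gamma|}\mu(\gamma).
\end{equation}
Then, with positive probability, the BRW with parameter $\lambda$ has a recurrent dispersive line.
\end{lem}

\begin{proof}
Put $M=2C_3+1$. Start a particle at the first site of a rich walk of length $\ell$. Keep the descendants which follow the walk and, before each step from a hot site, make $q$ arbitrary closed walks of length $2R$. They form a branching process in a varying environment. Its offspring means are bounded below and its offspring variances are bounded above. Its mean after $j$ steps is at least $c^j2^{q\eps j}$, which is at least $e^{(M+1)j}$ for large $q$.

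By the Paley--Zygmund inequality, with probability at least some $c_1>0$ it ends with at least $e^{M\ell}$ particles at $o$, all in one generation. Their ancestral walks are $C$-bounded, with lengths between $\ell$ and $C\ell$.

Suppose that we have $e^{M\ell_r}$ particles at $o$ in one generation, and put $n=2\ell_r$. By Lemma~\ref{lem:lyons}, each of them independently, with probability at least $ce^{-2C_3\ell_r}$, has a descendant which follows a walk of $Q_n$ to a door $x$ and then produces $e^{M\ell_n(x)}$ particles at $o$ as above. Select one success and put $\ell_{r+1}=\ell_n(x)\ge2\ell_r$. This step fails with probability at most $\exp(-ce^{\ell_r})$. Starting from a large $\ell_0$, which is possible with positive probability, we continue forever with positive probability.

The selected particles lie on one recurrent line. Its walk is a concatenation of $C$-bounded pieces, where piece $r$ has length between $\ell_r$ and $C\ell_r$. Consider the first $j$ steps, ending in piece $r+1$. They have at most $Cj$ self-intersections within single pieces. Piece $a$ meets each later piece in at most $C\ell_a$ pairs of times. The total is at most $Cj+C\sum_{a\le r}(r+1-a)\ell_a\le Cj+C\ell_r\le Cj$.
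\end{proof}

\begin{teo}\label{th:main}
Suppose that \eqref{eq:loc} holds, for instance that $(X,\mu)$ is quasi-transitive or that $X$ is a subgraph of a graph of bounded degree with property A. Then
\[
\lim_{m\to\infty}\lambda_w^m=\lambda_w^*,\qquad\lim_{m\to\infty}\lambda_s^m=\lambda_s^*.
\]
The weak and strong critical parameters of the contact process on $X\times\{1,\dots,N\}$ defined in Section~\ref{sec:def} have the same limits as $N\to\infty$.
\end{teo}

\begin{proof}
By Theorem~\ref{th:upper} and the couplings of Section~\ref{sec:def}, only the lower bounds remain. Suppose that some BRW$_m$ survives at $\lambda_0$, and let $\lambda_0<\lambda_1<\dots<\lambda_4<\lambda$. For large $N$, CP$_N(\lambda_1)$ survives in the same sense. Choose $H=H(\lambda,R)$ with $\lambda_4\|\mu_{X\setminus H}\|<1$. Take $K$ from Theorem~\ref{th:away}. Take $\eps$ small enough for that theorem and for Lemma~\ref{lem:cool} with $\lambda'=\lambda_3$ and $\lambda''=\lambda_4$. Let $\theta$ be the decreasing limit, as $n\to\infty$, of the probability that the contact process reaches $D_n$.

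\emph{Case $\theta>0$.} If $o\in D_n$, let $Q_n$ be carried by the walk of length $0$. Otherwise choose $Y$ so large that some admissible path ends in $D_n$ with probability at least $\theta/2$. Select one such path and stop its assigned walk at its first visit to $D_n$. By Theorem~\ref{th:away}(2), the conditional law $Q_n$ of this walk satisfies \eqref{eq:Qn} for some $C_3$.

A door $x$ lies in $B(o,\ell_n(x))$. So, by Lemma~\ref{lem:cool}, the $Q_n$-probability that the walk ends at some $x$ after more than $C'\ell_n(x)$ steps is at most
\[
e^{Cn}\sum_{\ell\ge n}\Delta^{\ell+1}\sum_{j>C'\ell}\|\rho\|^j.
\]
This is at most $1/2$ for all $n$ if $C'$ is large. Condition $Q_n$ on the complementary event and apply Lemma~\ref{lem:line}. We get $\lambda_w^*\le\lambda_s^*\le\lambda$.

\emph{Case $\theta=0$.} For large $n$, let $Y\uparrow X\setminus D_n$ in Theorem~\ref{th:away}(1). We see that, almost surely, the process visits $o$ at arbitrarily large times only if it reaches $D_n$. So there is no local survival in this case.

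Fix $n$ such that the process survives without reaching $D_n$ with positive probability. On this event it almost surely leaves every ball. Take $Y=B(o,r)\setminus D_n$ and select an admissible path ending outside $B(o,r)$. By Theorem~\ref{th:away}(2) and Lemma~\ref{lem:lyons}, the BRW with parameter $\lambda$ has a $K$-bounded ancestral walk of length $r$, with probability bounded below uniformly in $r$. By K\"onig's lemma it has an infinite $K$-bounded line with positive probability. Thus $\lambda_w^*\le\lambda$.
\end{proof}

On graphs of subexponential growth the limits can be read directly from the weights. For $F\subseteq X$, let $\alpha_n(F)$ be the maximum of $|B\cap F|$ over the connected sets $B\ni o$ with $n$ sites.

\begin{cor}\label{cor:animals}
Suppose that \eqref{eq:loc} holds and $|B(o,r)|=e^{o(r)}$, as is the case for all weights on a subgraph of $\Z^d$. Then
\[
\lim_m\lambda_w^m=\lim_m\lambda_s^m=\inf\Big\{\lambda:\ \liminf_{n\to\infty}\frac{\alpha_n(H(\lambda,R))}n>0\ \text{ for some }R\Big\}.
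\]
\end{cor}

\begin{proof}
Suppose that the lower limit exceeds $4\eps$. By Lemma~\ref{lem:sparse}, $B(o,n)$ meets $D_n$ for all large $n$. Let $Q_n$ be carried by one geodesic from $o$ to such a door. Lemma~\ref{lem:line} gives $\lambda_s^*\le\lambda$.

Conversely, let $\lambda>\lambda_w^*$, and take $Q,H,\eps$ as in \eqref{eq:cooledQ}. The $Q$-probability that the first $j$ sites avoid $D_n$ is at most $e^{C_2n}|B(o,j)|\,\|\rho\|^j$. This is less than $1$ for $j=Cn$, with $C$ a large integer. So some door of $D_n$ lies within distance $Cn$ of $o$. A geodesic to it, together with the first $n$ positions of its rich walk, gives a connected set of size $O(n)$ with at least $\eps n/(2\Delta)$ hot sites. Hence the lower limit is positive. Now apply Theorem~\ref{th:main}.
\end{proof}

\begin{rem}\label{rem:Z}
On $\Z$, give weight $2$ to the edges in a set $E$ and weight $1$ to the others. Suppose that $E$ is a union of infinitely many disjoint intervals whose lengths tend to infinity. Then $\lambda_w=\lambda_s=1/4$. For $\lambda<1/2$, all hot sites lie within distance $R$ of $E$. For $\lambda>1/4$ and large $R$, the sites deep inside the intervals are hot. For $\lambda>1/2$ and large $R$, all sites are hot. Therefore
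\[
\lim_m\lambda_w^m=\lim_m\lambda_s^m=
\begin{cases}
1/4&\text{if }\liminf_n|E\cap[-n,n]|/n>0,\\
1/2&\text{otherwise.}
\end{cases}
\]
So even arbitrarily large fertile regions do not ensure that $\lambda_s^m\to\lambda_s$.

The first case can occur while $E$ has lower density $0$ in each half-line. An infinite $K$-bounded walk eventually stays in one half-line, so such lines then require $\lambda\ge1/2$. Hence ``dispersive'' cannot be replaced by ``$K$-bounded for some $K$'' in the definition of $\lambda_w^*$.
\end{rem}

\section{Final remarks}\label{sec:open}

Under \eqref{eq:loc}, the BRW predicts the thresholds of populations with large local capacity correctly if and only if $\lambda_w^*=\lambda_w$ and $\lambda_s^*=\lambda_s$. On infinite quasi-transitive graphs with symmetric weights both equalities hold: for $\lambda>\lambda_s$ all sites are hot for large $R$, so Lemma~\ref{lem:line} applies, and Theorem~\ref{th:weak} covers the pure weak phase. We have not settled the following questions.
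\begin{itemize}
\item Is Theorem~\ref{th:main} true without \eqref{eq:loc}? The condition can fail when $X$ contains expanders of growing girth. A colony on such an expander is long-lived although no bounded part of it is supercritical, so Lemma~\ref{lem:res} would need a replacement.
\item What are the limits for non-symmetric weights? In Remark~\ref{rem:drift} the BRW has self-avoiding lines for every $\lambda>1$, so dispersive lines do not give the answer there.
\end{itemize}

\end{document}
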